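\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\zp{\mathbb{Z}_{(p)}}
\def\lk{\operatorname{lk}}

\begin{document}

\title{A single branched cover and iterated Bing doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Cha and Kim proved that for $n>1$ the $(n+1)$st iterated Bing double
  of a knot is rationally slice exactly when the $n$th one is.  We
  give a short proof, valid for $n\ge1$, in which one cyclic cover,
  branched along one unknot, undoes the doubling of all components at
  once.  No link diagram has to be lifted or redrawn.  The same cover
  gives a short proof of their second theorem, that a knot with a
  slice iterated Bing double is algebraically slice.
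\end{abstract}

\maketitle

\section{Introduction}

To form the \emph{Bing double} $BD(L)$ of a link $L$ in $S^3$, join
two zero-framed parallel copies of each component by a short band, and
put a small circle around each band, as in Figure~\ref{fig:band}.  The
\emph{iterated Bing doubles} of a knot $K$ are the links $BD_0(K)=K$
and $BD_{n+1}(K)=BD(BD_n(K))$.

\begin{figure}[ht]
  \begin{center}
    \begin{tikzpicture}[thick]
      \draw (1,0) arc (0:180:1 and 0.25);
      \fill[white] (-0.42,0) rectangle (0.42,0.5);
      \fill[gray!20] (-0.3,-0.9) rectangle (0.3,0.9);
      \draw (-3,0.9)--(-0.3,0.9)--(-0.3,-0.9)--(-3,-0.9);
      \draw (3,0.9)--(0.3,0.9)--(0.3,-0.9)--(3,-0.9);
      \draw[white,line width=4pt] (-0.574,-0.205) arc (235:305:1 and 0.25);
      \draw (-1,0) arc (180:360:1 and 0.25);
      \node[right] at (3,0.9) {$K_i^+$};
      \node[right] at (3,-0.9) {$K_i^-$};
      \node[right] at (1,0) {$U_i$};
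      \node at (0,0.58) {$b_i$};
    \end{tikzpicture}
  \end{center}
  \caption{The Bing double of a component $K_i$, near the band $b_i$.
    Elsewhere the two strands run parallel to $K_i$.}
  \label{fig:band}
\end{figure}

Bing doubling preserves sliceness, and it is an old question whether
$K$ must be slice when some $BD_n(K)$ is.  Signature obstructions were
found by Harvey~\cite{Harvey}, Teichner (unpublished) and
Cha~\cite{Cha-defects}.  Cimasoni~\cite{Cimasoni} showed that $K$ is
algebraically slice if $BD(K)$ is boundary slice, and Cha, Livingston
and Ruberman~\cite{CLR} removed the word ``boundary''.  Cha and
Kim~\cite{Cha-Kim} then proved two theorems on the higher doubles.
The purpose of this paper is to simplify the proofs of both.  The
first, which they proved for $n>1$, is geometric.

\begin{theorem}\label{thm:main1}
  Let $K$ be a knot and $n\ge1$.  For each prime $p$, the link
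  $BD_{n+1}(K)$ is $\zp$--slice if and only if $BD_n(K)$ is.  In
  particular, $BD_{n+1}(K)$ is rationally slice if and only if
  $BD_n(K)$ is.
\end{theorem}

Here a link in $S^3$ is \emph{$\zp$--slice} if it bounds disjoint
locally flat disks in a $\zp$--homology 4--ball with boundary $S^3$,
where $\zp$ is $\Z$ localized at~$p$.  \emph{Rationally slice} is
defined with $\Q$ in place of~$\zp$.  A rational homology ball is a
$\zp$--homology ball for all large $p$, so the second assertion of the
theorem follows from the first.  All our arguments also apply to
smooth disks in smooth 4--manifolds.

Cha and Kim use two successive branched covers, together with a chain
of isotopies of links in nested solid tori.  Van Cott~\cite{VanCott}
found a much simpler proof, written for $p=2$, which includes the case
$n=1$; it is the closest earlier work.  She removes one Bing pair at a
time, by taking a double branched cover and redrawing a sublink.  The
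passage from $BD_{n+1}(K)$ to $BD_n(K)$ thus takes a tower of $2^n$
covers.  Her move is developed further in \cite{ALevine,LVC}.

We replace the tower by one cover.  The new step is to band the small
circles $U_i$ together \emph{before} taking the cover, using $i$
copies of~$U_i$.  The result is an unknot whose spanning disk is
crossed $i$ times by the band $b_i$.  In the cover, lift all the bands
from the same sheet.  That sheet contains a copy of $L$, and the far
ends of the bands land in different sheets, where they cannot link
each other.  This gives the following statement about arbitrary links,
in which $K^r$ denotes the reverse of~$K$.

\begin{proposition}\label{prop:main}
  Let $L=K_1\cup\dots\cup K_m$ be a link, and let $L^\sharp$ be
  obtained from $L$ by tying the local knot $K_i^r$ into $K_i$ for
  every~$i$.  If $BD(L)$ is $\zp$--slice, then so is $L^\sharp$.
\end{proposition}

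If the $K_i$ are unknotted then $L^\sharp=L$, and this is the case
needed for Theorem~\ref{thm:main1}.  For $m=1$ we have
$L^\sharp=K\#K^r$, and the statement goes back to~\cite{CLR}.

The second theorem of Cha and Kim is algebraic.

\begin{theorem}\label{thm:main2}
  A knot $K$ is algebraically slice if $BD_n(K)$ is slice for some
  $n\ge0$.
\end{theorem}

Both \cite{Cha-Kim} and \cite{VanCott} finish the proof by appealing
to the arguments of~\cite{CLR}.  We give a complete proof.  From
\cite{CLR} we borrow the idea of banding together parallel copies of
lifted components, and an argument about roots of the Alexander
polynomial which is credited there to Kawauchi.  By using all primes
and a transfer, we avoid two ingredients of the earlier proofs: the
injectivity of odd cabling on the algebraic concordance group, and the
determination of the torsion in that group.

Section~\ref{sec:covering} recalls four standard operations that
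preserve $\zp$--sliceness.  Proposition~\ref{prop:main} and
Theorem~\ref{thm:main1} are proved in Section~\ref{sec:construction},
and Theorem~\ref{thm:main2} in Section~\ref{sec:algebraic}.

\section{Covering links and band sums}\label{sec:covering}

Fix a prime $p$.  We use the following operations on links in~$S^3$.

\begin{enumerate}
\item[(C1)] Delete a component, or add a split unknot.
\item[(C2)] Replace a component by zero-framed parallel copies of it.
\item[(C3)] Join two different components by a band.
\item[(C4)] Take the preimage of the link in the $q$--fold cyclic
  cover branched along an unknotted component, where $q$ is a power
  of~$p$.  This cover is again~$S^3$.
\end{enumerate}

The next lemma is well known.  The use of (C4) in link concordance
goes back to Cochran and Orr~\cite{Cochran-Orr}, and the homological
argument to Casson and Gordon~\cite{Casson-Gordon}.

\begin{lemma}\label{lem:operations}
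  The operations \textup{(C1)--(C4)} preserve $\zp$--sliceness.
\end{lemma}

\begin{proof}
  Let the link bound disjoint disks in a $\zp$--homology ball~$W$.
  The case of (C1) is clear.  For (C3), push the disks away from
  $\partial W$ and join two of them by the band.  For (C2), take
  parallel copies of a disk in its normal bundle, which exists by
  \cite[Section 9.3]{Freedman-Quinn}.  Their boundaries have linking
  number zero, because they bound disjoint disks in a rational
  homology ball.

  For (C4), let $X$ be the exterior of the disk bounded by the branch
  component, and let $\mu\subset X$ be a meridian.  Since $W$ is $X$
  with a 2--handle attached along $\mu$, we have
  \begin{equation}\label{eq:circle}
    H_*(X,\mu;\zp)=0.
  \end{equation}
  Hence there is a homomorphism $H_1(X)\to\Z/q$ sending $\mu$ to~$1$.
  Let $(\widetilde X,\widetilde\mu)$ be the associated cover.  Its
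  chain complex modulo $p$ is free over $\F_p[\Z/q]=\F_p[s]/(s^q)$,
  where $s+1$ generates the deck group.  The powers of $s$ filter this
  complex with quotients $C_*(X,\mu;\F_p)$, so it is acyclic.
  Attaching a 2--handle along $\widetilde\mu$ therefore gives a
  $\zp$--homology ball.  It is a branched cover of $W$ extending the
  given cover of $S^3$, and the preimages of the slice disks are
  disjoint disks in it.
\end{proof}

\section{One covering construction relating iterated Bing doubles}
\label{sec:construction}

We first fix notation for the Bing double of an oriented link
$L=K_1\cup\dots\cup K_m$.  Choose disjoint annuli $A_i$ with cores
$K_i$, bounded by zero-framed parallel copies $K_i^+$ and~$K_i^-$.
Let $b_i\subset A_i$ be a short band running from $K_i^+$ to $K_i^-$,
and let $J_i$ be the band sum of $K_i^+$ and the reverse of $K_i^-$
along~$b_i$.  Let $D_i$ be a small disk perpendicular to $A_i$ which
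cuts across the middle of $b_i$, so that $U_i=\partial D_i$ encircles
the band.  Then $J_i$ is a long thin loop whose two ends hook around
$U_i$, which is the usual picture of a Bing pair, and
\[
BD(L)=J_1\cup U_1\cup\dots\cup J_m\cup U_m.
\]

Two facts are visible from this description.  First, all components of
$BD(L)$ are unknotted, since $U_i$ bounds $D_i$ and $J_i$ bounds the
strip $\overline{A_i-b_i}$.  Second, $BD(L)$ arises from $L$ by taking
parallel copies, adding the split unknots $U_i$, and attaching the
bands~$b_i$.  So $BD(L)$ is $\zp$--slice whenever $L$ is.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
  \emph{The branch curve.}  Tube together small neighborhoods of the
  disks $D_i$ to form a ball $N$ which misses all the $K_i^\pm$ and
  meets each band $b_i$ in a single middle piece.  Inside $N$ take $i$
  parallel copies of $D_i$ for each $i$, oriented so that $b_i$
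  crosses them positively.  Join all these disks into one oriented
  disk $D$, by strips in $N$ which miss the bands.  Then $b_i$ crosses
  $D$ exactly $i$ times, always positively.  The unknot $U=\partial D$
  is made from the $U_i$ by (C2) and (C3), so
  $U\cup J_1\cup\dots\cup J_m$ is $\zp$--slice.

  \emph{The cover.}  Let $q>m$ be a power of $p$.  The $q$--fold
  cyclic cover branched along $U$ consists of $q$ copies of $S^3$ cut
  open along~$D$.  Number these sheets by $\Z/q$, so that a positive
  crossing of $D$ leads from sheet $g$ to sheet $g+1$.  The ball
  $B=S^3-\operatorname{int}N$ misses $D$, so sheet $g$ contains a copy
  $B_g$ of it.  Let $\widetilde b_i$ be the lift of $b_i$ which starts
  in~$B_0$.  It ends in $B_i$, and it meets no other $B_g$, because
  all its crossings with $D$ occur in the middle piece $b_i\cap N$.
  The band sum along $\widetilde b_i$ of the copy of $K_i^+$ in $B_0$
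  and the reversed copy of $K_i^-$ in $B_i$ is a lift
  $\widetilde J_i$ of~$J_i$.  By (C4) and (C1), the link
  $\widetilde L=\widetilde J_1\cup\dots\cup\widetilde J_m$ is
  $\zp$--slice.

  \emph{The link $\widetilde L$ is $L^\sharp$.}  The balls
  $B_0,\dots,B_m$ are disjoint, since $q>m$.  So for $1\le i\le m$ the
  ball $B_i$ meets $\widetilde L$ in a single arc, which lies on
  $\widetilde J_i$ and closes up to the knot~$K_i^r$.  This is a local
  knot.  Remove it, by replacing the arc with the cross-arc
  $\widetilde b_i\cap\partial B_i$.  What remains is the copy of
  $K_1^+\cup\dots\cup K_m^+$ in $B_0$, with a finger pushed out along
  each of the disjoint bands~$\widetilde b_i$.  Retracting the fingers
  gives~$L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
  Put $L=BD_n(K)$, so that $BD(L)=BD_{n+1}(K)$.  We saw above that
  $BD(L)$ is $\zp$--slice if $L$ is.  Since $n\ge1$, the components of
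  $L$ are unknotted.  Thus $L^\sharp=L$, and
  Proposition~\ref{prop:main} is the converse.
\end{proof}

\section{Blanchfield forms and iterated Bing doubles}
\label{sec:algebraic}

Let $\Lambda=\Q[t^{\pm1}]$.  We consider nonsingular Hermitian forms
on finitely generated torsion $\Lambda$--modules, with values in
$\Q(t)/\Lambda$.  Such a form is \emph{metabolic} if it vanishes on a
submodule of half the $\Q$--dimension.  Write $w(K)$ for the class of
the Blanchfield form of a knot $K$ in the Witt group of these forms.
For $k\ne0$ let $\phi_k$ be the operation on forms, and on the Witt
group, given by extending scalars along $t\mapsto t^k$.  Put
$\phi_0=0$.  We use four standard facts.

\begin{enumerate}
\item[(A1)] A knot $K$ is algebraically slice if and only if $w(K)=0$
  \cite{Kearton,JLevine}.
\item[(A2)] If two Witt classes are represented on modules of coprime
  orders and have sum zero, then both are zero.  This follows from
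  primary decomposition.
\item[(A3)] Let $\alpha$ be an unknot disjoint from a knot $R_0$.  Let
  $R$ be the result of \emph{infection} by $K$ along $\alpha$, that
  is, of tying the strands through $\alpha$ into $K$ with zero
  framing.  Then $w(R)=w(R_0)+\phi_k w(K)$, where $k=\lk(\alpha,R_0)$
  \cite{Livingston-Melvin}.
\item[(A4)] Suppose a knot $R$ bounds a disk with exterior $X$ in a
  rational homology ball, and its meridian is $c>0$ times a generator
  of $H_1(X)/\text{torsion}\cong\Z$.  Then $\phi_c$ of the Blanchfield
  form of $R$ is metabolic \cite{Cha-memoir}, \cite[Theorem 4.4]{COT}.
\end{enumerate}

The proof of the first lemma is an instance of Scharlau's
transfer~\cite{Scharlau}.

\begin{lemma}\label{lem:transfer}
  If a knot $R$ is $\zp$--slice, then $w(R)$ is annihilated by an
  integer prime to~$p$.
\end{lemma}

\begin{proof}
  The integer $c$ in (A4) is prime to $p$, by~\eqref{eq:circle}.
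  Regard the Blanchfield form $(H,\beta)$ of $R$ as a form over
  $\Lambda_c=\Q[t^{\pm c}]$, by renaming its variable~$t^c$.  The
  metabolic form in (A4) is then
  \[
  (t^ix,t^jy)\longmapsto t^{i-j}\beta(x,y)
  \qquad\text{on}\qquad
  \Lambda\otimes_{\Lambda_c}H=\textstyle\bigoplus_{i=0}^{c-1}t^iH.
  \]
  Compose it with the map $\Q(t)/\Lambda\to\Q(t^c)/\Lambda_c$ induced
  by projecting $\Q(t)=\bigoplus_{i=0}^{c-1}t^i\Q(t^c)$ to its first
  summand.  The terms with $i\ne j$ disappear, leaving the orthogonal
  sum of $c$ copies of~$\beta$.  This form still vanishes on a
  submodule of half the dimension, so $c\,w(R)=0$.
\end{proof}

\begin{lemma}\label{lem:relation}
  If $BD(K)$ is $\zp$--slice and $k\ge1$, then
  $k\,w(K)+\phi_{-k}w(K)$ is annihilated by an integer prime to~$p$.
\end{lemma}

\begin{proof}
  Apply the construction of Section~\ref{sec:construction} to the
  unknot $O$, with $m=1$ and $q>k+1$.  The long component of $BD(O)$
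  has $q$ lifts $\ell_g$, where $\ell_g$ runs along $O^+$ in $B_g$ and
  backwards along $O^-$ in~$B_{g+1}$.  Let $\alpha\subset B$ be a
  meridian of $O$ which encircles both $O^+$ and $O^-$, away from the
  band, and let $\alpha_g\subset B_g$ be its lifts.  They form an
  unlink.  The linking number $\lk(\alpha_g,\ell_h)$ is $1$ for $h=g$,
  is $-1$ for $h=g-1$, and is $0$ otherwise.

  Take $g$ zero-framed parallel copies of $\ell_g$ for $g=1,\dots,k$.
  Join them into one knot $R_0$ by bands which respect orientations
  and miss the~$\alpha_g$.  Then
  \[
  \lk(\alpha_1,R_0)=\dots=\lk(\alpha_k,R_0)=1,\qquad
  \lk(\alpha_{k+1},R_0)=-k,
  \]
  and the other $\lk(\alpha_g,R_0)$ vanish.  Let $R$ be obtained from
  $R_0$ by infection by $K$ along every~$\alpha_g$.  By (A3),
  \[
  w(R)-w(R_0)=k\,w(K)+\phi_{-k}w(K).
  \]

  The knot $R_0$ was made from the unlink $BD(O)$ by (C1)--(C4).
  Infection along $\alpha$ turns $BD(O)$ into $BD(K)$, and it lifts to
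  infection along all the~$\alpha_g$.  Infection preserves linking
  numbers, and hence zero framings.  So $R$ is made from $BD(K)$ by
  the same operations.  Thus both $R_0$ and $R$ are $\zp$--slice, and
  Lemma~\ref{lem:transfer} applies to each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
  Fix a prime $p$.  The link $BD(K)$ is $\zp$--slice, by
  Theorem~\ref{thm:main1} if $n\ge1$, and because $K$ is slice if
  $n=0$.  Let $\Delta$ be the Alexander polynomial of~$K$.

  There is a $k\ge1$, prime to $p$, such that $\Delta(z^{-k})\ne0$ for
  every root $z$ of~$\Delta$.  Indeed, a root $z$ which is not a root
  of unity excludes only finitely many~$k$.  If $z$ is a root of
  unity, it suffices that $k$ be divisible by the prime-to-$p$ part of
  its order.  For then $z^{-k}$ has $p$--power order, so its minimal
  polynomial takes the value $p$ or $0$ at $t=1$ and cannot divide
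  $\Delta$, which satisfies $\Delta(1)=\pm1$.

  For this $k$, Lemma~\ref{lem:relation} gives an integer $c$ prime to
  $p$ with
  \[
  ck\,w(K)+c\,\phi_{-k}w(K)=0.
  \]
  The two terms are represented on modules whose orders are powers of
  the coprime polynomials $\Delta(t)$ and $\Delta(t^{-k})$.  By (A2),
  $ck\,w(K)=0$.  So the order of $w(K)$ is finite and prime to~$p$.
  As $p$ was arbitrary, $w(K)=0$, and $K$ is algebraically slice
  by~(A1).
\end{proof}

\end{document}
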